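\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\def\F{\mathbf{F}}
\def\Z{\mathbf{Z}}
\def\GG{\mathfrak{G}}
\def\AAA{\mathfrak{A}}
\def\g{\mathfrak{g}}
\def\aaa{\mathfrak{a}}
\def\s{\mathfrak{s}}
\def\ttt{\mathfrak{t}}
\def\slf{\mathfrak{sl}}
\def\psl{\mathfrak{psl}}
\def\eps{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Mat}{M}

\begin{document}
\baselineskip=13pt

\title{Generating pairs in classical Lie algebras over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
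We determine which classical simple Lie algebras over finite fields, split or twisted and of any characteristic, are $2$-generated, and in which of them every nonzero element belongs to a generating pair. Whenever generating pairs exist, a random pair generates with probability $1-O(q^{-cr})$, where $q$ is the size of the field, $r$ is the rank and $c>0$ is absolute.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

How many elements does it take to generate a simple algebraic object, and how freely can they be chosen? For finite simple groups there are three answers. \emph{Two} elements suffice \cite{Ste62,AG84}. \emph{Every} nontrivial element has a partner with which it generates \cite{GK00}, a property called $3/2$-generation. Finally, a \emph{random} pair generates with probability tending to $1$ as the order grows \cite{Dix69,KL90,LS95}.

Over \emph{infinite fields}, classical simple Lie algebras behave in much the same way. In characteristic $0$, Kuranishi \cite{Kur51} proved $2$-generation and Ionescu \cite{Ion76} proved $3/2$-generation. Bois \cite{Boi09} obtained the latter in characteristic $p>3$, while Goldstein and Guralnick \cite{GG07} found that it fails for $\slf_n$ in characteristic $2$.

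Over \emph{finite fields} the results are recent. Cantor, Jezernik and Zozaya \cite{CJZ25} proved that $\psl_n(\F_q)$ is $2$-generated unless $(n,p)$ is $(3,3)$ or $(4,2)$. Choudhary, Kishnani and Singh \cite{CKS26} extended this to the other split types in odd characteristic, with computer assistance for the exceptional types. Barbieri, Jezernik and Mi\v{s}\v{c}i\v{c} \cite{BJM25} showed that random pairs generate, and do so very quickly, when the type is fixed and the field is $\F_p$ with $p\to\infty$ (along most primes, for twisted forms). Kishnani and Singh \cite{KS26} asked for the least $m$ such that every nonzero element lies in a generating set of size $m$. Here we settle all three generation problems for all classical simple Lie algebras, a class which includes the exceptional types and the twisted forms.

\begin{theoremA}
Let $\s$ be a classical simple Lie algebra with root system $\Phi$, split or twisted, over a finite field of characteristic $p$.
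\begin{enumerate}
\item $\s$ is $2$-generated if and only if $(\Phi,p)$ is none of
\begin{equation}\label{eq:exc}
(A_2,3),\quad (A_3,2),\quad (D_4,2),\quad (G_2,2).
\end{equation}
\item $\s$ is $3/2$-generated if and only if either $p$ is odd and $(\Phi,p)\neq(A_2,3)$, or $p=2$ and $\Phi$ is $E_6$, $E_7$ or $E_8$.
\end{enumerate}
In both parts the pairs can be chosen to generate $\s$ even as a Lie ring. In (2), all partners can be taken from a single orbit of $\Aut(\s)$.
\end{theoremA}

\begin{theoremB}
There are absolute constants $C,c>0$ with the following property. If $\s$ is a classical simple Lie algebra of rank $r$ over $\F_q$ and $(\Phi,p)$ is not in \eqref{eq:exc}, then two uniformly random elements generate $\s$ over $\F_q$ with probability at least $1-Cq^{-cr}$. In particular, this probability tends to $1$ as $|\s|\to\infty$.
\end{theoremB}

To our knowledge, $3/2$-generation over arbitrary finite fields of odd characteristic and random generation over a fixed field are new already for $\psl_n(\F_q)$, and the exception $(D_4,2)$ has not been noticed before. Theorem A shows that the answer to the question in \cite{KS26} is $m=2$ in odd characteristic, apart from $(A_2,3)$. Theorem B is sharp up to the value of $c$, since both elements fall into a fixed parabolic subalgebra of codimension $O(r)$ with probability $q^{-O(r)}$. We do not determine the best $c$, and we say nothing about algebras of Cartan type.

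The proofs are organized as follows. We first place \emph{consistent elements} (Section \ref{sec:consistent}) in tori on whose roots the Frobenius map has a generating orbit. As in \cite{GK00}, the aim is an element that lies in very few proper subalgebras. In \emph{odd characteristic} (Section \ref{sec:odd}), a single nonzero coordinate then usually suffices for generation. In \emph{even characteristic} (Section \ref{sec:even}), this coordinate is replaced by a cubic form. Random generation in \emph{bounded rank} (Section \ref{sec:bounded}) is a formal consequence. In \emph{unbounded rank} (Section \ref{sec:unbounded}), we show that a random element is consistent on half of its eigenvalues, which yields a small classical subalgebra that irreducibility enlarges to everything. The \emph{exceptional cases} are explained in Section \ref{sec:exceptions}.

\section{Consistent elements}\label{sec:consistent}

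\subsection{Classical Lie algebras}

Let $q=p^f$ and let $k$ be an algebraic closure of $\F_q$. Let $\Phi$ be an irreducible root system of rank $r$, with Weyl group $W$, root lattice $Q$ and weight lattice $P$. We use Bourbaki's numbering and the usual coordinates $\eps_i$. The simply connected group $G$ of type $\Phi$ over $k$ has Lie algebra
\[
\textstyle \GG=\ttt\oplus\bigoplus_{\alpha\in\Phi}ke_\alpha,\qquad \ttt=\Hom(P,k),
\]
where the $e_\alpha$ come from a Chevalley basis. We write $x_\alpha$ for the coefficient of $e_\alpha$ in $x\in\GG$. Each $\sigma\in\Aut(\Phi)$ gives a Frobenius map $F$ of $G$ and $\GG$ with
\[
F(ae_\alpha)=\pm a^qe_{\sigma\alpha},\qquad (\sigma\chi)(Ft)=\chi(t)^q\quad(a\in k,\ t\in\ttt,\ \chi\in P).
\]
The fixed points $\g=\GG^F$ are an $\F_q$-form of $\GG$. By the Lang--Steinberg theorem, $\g$ depends up to isomorphism only on the conjugacy class of $\sigma W$ in $\Aut(\Phi)/W$. The trivial class gives the split form, and the others give the twisted forms. \emph{We are thus free to choose $\sigma$ within its coset.}

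We always exclude the types $A_1,B_n,C_n,F_4$ when $p=2$, and $G_2$ when $p=3$. In the remaining cases $\GG$ is perfect, its centre $Z$ lies in $\ttt$, no root lies in $pP$, and $\GG/Z$ is simple \cite{Ste61,Hog82}. The algebras $\s=\g/Z^F$ are the \emph{classical simple Lie algebras} over $\F_q$. As $\g$ is perfect, a set generates $\g$ if and only if its image generates $\s$.

Until Section \ref{sec:exceptions}, we assume that $(\Phi,p)$ is not in \eqref{eq:exc}. Then $[e_\alpha,e_\beta]\ne0$ whenever $\alpha+\beta$ is a root. We need two standard facts.

\begin{lemma}\label{lem:sums}
Let $L\le\GG$ be a subalgebra and $\Sigma=\{\alpha\mid e_\alpha\in L\}$. Every root that is a sum of elements of $\Sigma$ lies in $\Sigma$. If $\Sigma=\Phi$, then $L=\GG$.
\end{lemma}
\begin{proof}
If $\beta=\sum\beta_i$ with $\beta_i\in\Sigma$, then $(\beta,\beta_i)>0$ for some $i$. So $\beta-\beta_i$ is zero or a root, and we use induction. The last claim holds because the coroots span $\ttt$.
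\end{proof}

\begin{lemma}\label{lem:move}
For every noncentral $x\in\g$ and every root $\alpha$, there is $g\in G^F$ with $(gx)_\alpha\ne0$.
\end{lemma}
\begin{proof}
An irreducible $G$-module whose highest weight has all coordinates less than $q$ remains irreducible under $G^F$ \cite[Theorem 13.3]{Ste68}. This applies to $\GG/Z$, so the $G^F$-orbit of $x$ spans $\GG/Z$.
\end{proof}

\subsection{Consistency}

Write $\alpha\sim\beta$ if the roots $\alpha,\beta$ are congruent modulo $pP$. The \emph{components} of $x\in\g$ are the sums $\sum_{\beta\sim\alpha}x_\beta e_\beta$ for $\alpha\in\Phi$. They generate an $F$-stable subalgebra $L(x)$ of $\GG$.

Call $s\in\ttt^F$ \emph{consistent} if no root vanishes at $s$, and an equality $\alpha(s)^{p^j}=\beta(s)$ with $0\le j<f$ forces $j=0$ and $\alpha\sim\beta$. This refines the notion used in \cite{CJZ25,CKS26}, which goes back to \cite{Kur51}.

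\begin{proposition}\label{prop:generate}
If $s$ is consistent and $L(x)=\GG$, then $s$ and $x$ generate $\g$ as a Lie ring.
\end{proposition}
\begin{proof}
Let $a\in\F_q$. Since $\alpha(s)^q=(\sigma\alpha)(s)$, consistency shows that the rule $0\mapsto0$, $\alpha(s)^{p^j}\mapsto a^{p^j}$ is well defined for all $j\ge0$. It commutes with taking $p$-th powers, so it is interpolated by a polynomial $\pi$ over $\F_p$. Then $\pi(\ad s)x=ax'$, where $x'=\sum x_\alpha e_\alpha$. The Lie ring generated by $s$ and $x$ therefore contains $M=\F_q[\ad s]x'$, and hence the $\F_q$-subalgebra generated by $M$. The nonzero components of $x$ are eigenvectors of $\ad s$ with distinct eigenvalues, so they span $kM$. Thus this subalgebra spans $L(x)=\GG$ over $k$, and it equals $\g$.
\end{proof}

The next lemma generalizes the construction of sharply traceless elements in \cite{CJZ25}. Let $R$ be the image of $Q$ in $P/pP$.

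\begin{lemma}\label{lem:exist}
If $R$ is a cyclic $\F_p[\sigma]$-module, then a consistent element exists.
\end{lemma}
\begin{proof}
Let $N$ be the order of $\sigma$, and let $m\mid X^N-1$ be its minimal polynomial on $R$. Let $\phi$ be the $p$-th power map of $\F_{q^N}$. By the normal basis theorem, $\F_{q^N}\cong\F_p[\phi]/(\phi^{fN}-1)$, so some $b\in\F_{q^N}$ has annihilator $(m(\phi^f))$. Let $\sigma$ act on $\F_{q^N}$ as $\phi^f$. Then $R\cong\F_p[\phi^f]b$, and the images of this subspace under $1,\phi,\dots,\phi^{f-1}$ form a direct sum. The module $\F_{q^N}$ is free, hence injective, over the group algebra of $\langle\sigma\rangle$. So the embedding of $R$ extends to an equivariant map $s\colon P/pP\to\F_{q^N}$. This is a consistent element of $\ttt^F$.
\end{proof}

\subsection{Cyclic roots}

Call a root $\alpha$ \emph{cyclic} for $\sigma$ if $\Z[\sigma]\alpha=Q$ and $\sigma$ fixes no nonzero vector. The orbit of $\alpha$ then sums to zero, so $-\alpha$, and with it every root, is a sum of members of this orbit. The results above give the following.

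\begin{corollary}\label{cor:cyclic}
If $\alpha$ is cyclic for $\sigma$, then there is $s\in\g$ that generates $\g$ as a Lie ring together with any $x\in\g$ such that $e_\alpha\in L(x)$.
\end{corollary}

\begin{lemma}\label{lem:cyclic}
Every coset of $W$ in $\Aut(\Phi)$ contains an element with a cyclic root, except possibly the trivial coset in type $D_n$ with $n$ even.
\end{lemma}
\begin{proof}
\emph{Split types other than $D_n$.} Colour the Dynkin diagram with two colours, and let $w_+,w_-$ be the products of the simple reflections of each colour. The Coxeter element $\sigma=w_+w_-$ fixes no nonzero vector. A simple root $\alpha$ is negated by $w_+$ or $w_-$, and both of these invert $\sigma$. Hence $\Lambda=\Z[\sigma]\alpha$ is stable under $w_+$, $w_-$ and
\[
\textstyle A=w_++w_-\colon\quad \alpha_i\mapsto\sum_{j\ne i}|\langle\alpha_i,\alpha_j^\vee\rangle|\,\alpha_j.
\]
If the diagram is a path, let $\alpha$ be a shortest root at one end. Applying $A$ repeatedly produces each next simple root with coefficient $1$, so $\Lambda=Q$. In type $E_n$, take $\alpha=\alpha_n$. We obtain $\alpha_n,\dots,\alpha_4$, then $\alpha_2+\alpha_3$, then $\alpha_1=A(\alpha_2+\alpha_3)-2\alpha_4$, and finally $\alpha_3=A\alpha_1$.

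\emph{Type ${}^2E_6$.} Take the negative of the Coxeter element above, which does not have the eigenvalue $-1$, and the same root.

\emph{Type ${}^2A_{n-1}$.} For odd $n$, take $\sigma=-(1\,2\cdots n)$ and $\alpha=\eps_1-\eps_2$. For even $n$, take $\sigma=-(1\,2\cdots n-1)$ and $\alpha=\eps_1-\eps_n$.

\emph{Type ${}^2D_n$.} Take $\sigma\colon\eps_1\mapsto\dots\mapsto\eps_n\mapsto-\eps_1$ and $\alpha=\eps_1-\eps_2$.

\emph{Type $D_n$ with $n$ odd.} Take $\sigma\colon\eps_1\mapsto\dots\mapsto\eps_{n-1}\mapsto-\eps_1$, $\eps_n\mapsto-\eps_n$, and $\alpha=\eps_1-\eps_n$. Since $\sigma^{n-1}\alpha=-\eps_1-\eps_n$, the lattice $\Z[\sigma]\alpha$ contains all $\eps_i\pm\eps_n$ with $i<n$.

\emph{Type ${}^3D_4$.} Let $\tau$ be the diagram automorphism $\alpha_1\mapsto\alpha_3\mapsto\alpha_4$. Then $\sigma=s_{\alpha_2}s_{\alpha_1}\tau$ acts by
\[
\alpha_2\mapsto\alpha_1\mapsto\alpha_2+\alpha_3\mapsto\alpha_1+\alpha_2+\alpha_4\mapsto\alpha_3.
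\]
So $\alpha_2$ generates $Q$, and $\sigma^4-\sigma^2+1=0$.
\end{proof}

\section{Odd characteristic}\label{sec:odd}

For odd $p$, the components of an element are multiples of root vectors.

\begin{lemma}\label{lem:distinct}
If $p$ is odd, then distinct roots are inequivalent.
\end{lemma}
\begin{proof}
Let $\alpha\sim\beta$ be distinct, with $|\alpha|\ge|\beta|$. The integer $\langle\alpha-\beta,\alpha^\vee\rangle$ lies in $\{1,2,3,4\}$, so $p=3$ and $\langle\beta,\alpha^\vee\rangle=-1$. Pairing with $\beta^\vee$ gives $\langle\alpha,\beta^\vee\rangle=-1$. As $\Phi\ne G_2$, the roots $\alpha,\beta$ are adjacent members of a base. As $\Phi\ne A_2$, some other simple root $\gamma$ is adjacent to exactly one of them. Then $\langle\alpha-\beta,\gamma^\vee\rangle\in\{\pm1,\pm2\}$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:odd}
Let $p$ be odd. There is $s\in\g$ such that every noncentral $x\in\g$ has an image under $\Aut(\g)$ that generates $\g$ as a Lie ring together with $s$.
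\end{theorem}
\begin{proof}
If there is a cyclic root $\alpha$, use Lemma \ref{lem:move} to arrange that $x_\alpha\ne0$. Then $e_\alpha\in L(x)$ by Lemma \ref{lem:distinct}, and Corollary \ref{cor:cyclic} applies.

By Lemma \ref{lem:cyclic}, it remains to treat split $D_n$ with $n\ge4$ even. Take
\[
\sigma\colon\quad\eps_1\mapsto\eps_1,\qquad\eps_2\mapsto\dots\mapsto\eps_{n-1}\mapsto-\eps_2,\qquad\eps_n\mapsto-\eps_n.
\]
The polynomials $X-1$, $X^{n-2}+1$, $X+1$ are pairwise coprime modulo $p$, so $R$ is cyclic and a consistent $s$ exists. Grade $\GG=\GG_{-1}\oplus\GG_0\oplus\GG_1$ by the coefficient of $\eps_1$, and write $x^{(j)}$ for the part of $x$ of degree $j$. By Lemma \ref{lem:move}, we may assume that $x^{(-1)}\ne0$.

Here $\g$ is the orthogonal Lie algebra of the sum of a hyperbolic plane and a quadratic space $V_0$, and $\GG_{-1}^F\cong V_0$ as $\mathrm{SO}(V_0)$-modules. The two $\sigma$-orbits of roots of degree $-1$ give a decomposition $V_0=V'\perp V''$ with $\dim V'\ge4$ and $\dim V''=2$. The space $V'$ is isotropic, so every element of $\F_q$ is the norm of a nonzero vector of $V'$. By Witt's theorem, we can therefore move $x^{(-1)}$ to a vector with nonzero projections to both $V'$ and $V''$. Now $x_\beta\ne0$ for all roots $\beta$ of degree $-1$.

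For $z\in\GG_1^F$, the automorphism $\exp(\ad z)$ preserves $x^{(-1)}$ and replaces $x^{(1)}$ by
\[
\textstyle x^{(1)}+[z,x^{(0)}]+\frac12[z,[z,x^{(-1)}]].
\]
The quadratic term is nonzero at root vectors, so this is a polynomial in $z$ of degree $2<q$. We can thus also arrange that $x^{(1)}\ne0$. Then $L(x)$ contains the root vectors for all $-\eps_1\pm\eps_j$ and, being $F$-stable, for both $\eps_1\pm\eps_l$ with some $l$. Every root is a sum of these, so $L(x)=\GG$.
\end{proof}

\section{Even characteristic}\label{sec:even}

Let $p=2$. Then $\Phi$ is simply laced, and all signs disappear. If $\alpha\sim\beta\ne\pm\alpha$, then $\alpha\perp\beta$, and $(\alpha-\beta)/2$ is a weight with half the squared length of a root. Such weights exist only in types $A_3$ and $D_n$. So the equivalence classes are $\{\pm\alpha\}$ in types $A$ and $E$, and $\{\pm\eps_i\pm\eps_j\}$ in type $D_n$ with $n\ge5$.

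A \emph{triangle} is a triple of roots with $\alpha+\beta+\gamma=0$. To it we attach the cubic form
\[
\kappa(x)=x_\alpha x_\beta x_\gamma+x_{-\alpha}x_{-\beta}x_{-\gamma}.
\]

\begin{lemma}\label{lem:triangle}
In types $A$ and $E$, if $\kappa(x)\ne0$, then $e_{\pm\alpha},e_{\pm\beta},e_{\pm\gamma}\in L(x)$.
\end{lemma}
\begin{proof}
The bracket of the components at $\alpha$ and $\beta$ is $x_{-\alpha}x_{-\beta}e_\gamma+x_\alpha x_\beta e_{-\gamma}$. This vector and the component $x_\gamma e_\gamma+x_{-\gamma}e_{-\gamma}$ have determinant $\kappa(x)$. Hence $e_{\pm\gamma}\in L(x)$, and the rest follows by symmetry.
\end{proof}

\subsection{Types $A$ and $D$}\label{sub:AD}

In type $D_n$ we use a matrix model. Let $(\,,)$ be the alternating form associated with the quadratic form on the natural module. The Lie algebra of $\mathrm{SO}_{2n}$ is
\[
\AAA=\{X\mid (Xv,v)=0\text{ for all }v\},
\]
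and $\GG$ maps onto $[\AAA,\AAA]$ with central kernel. Since $\AAA$ involves only the alternating form, $D_n$ and ${}^2D_n$ give the same simple algebra.

Decompose the natural module into $n$ hyperbolic planes. The root spaces for $\pm\eps_i\pm\eps_j$ together consist of the matrices $a[ij]$ for $a\in\Mat_2(k)$, which have $a$ in block $(i,j)$ and its adjugate in block $(j,i)$. For distinct $i,j,l$ we have $[a[ij],b[jl]]=(ab)[il]$. This has the following consequence.
\begin{itemize}
\item[$(\ast)$] If $n\ge3$ and a subalgebra $L$ contains $1[in]$ for all $i<n$, then the set $\{a\mid a[ij]\in L\}$ does not depend on $(i,j)$ and is a unital subalgebra of $\Mat_2(k)$.
\end{itemize}

\begin{proposition}\label{prop:AD}
In types $A$ and $D$, the algebra $\s$ is $2$-generated as a Lie ring.
\end{proposition}
\begin{proof}
In split type $A_{n-1}$, the root $\alpha=\eps_1-\eps_2$ is cyclic for $\sigma=(1\,2\cdots n)$, and the roots in its orbit are pairwise inequivalent. Apply Corollary \ref{cor:cyclic} to the sum of their root vectors.

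In type ${}^2A_{n-1}$, take $\sigma$ and $\alpha$ from Lemma \ref{lem:cyclic}. The orbit of $\alpha$ contains $-\alpha$. Let $m$ be its size, and let $y$ generate $\F_{q^m}^\times$. Define $x\in\g$ by $x_{\sigma^j\alpha}=y^{q^j}$, with all other root coordinates equal to $1$. For a triangle through $\alpha$ we get $\kappa(x)=y^a+y^b$, where $a$ and $b$ are sums of $q^j$ over disjoint nonempty subsets of $\{0,\dots,m-1\}$. Thus $a\ne b$ and $0<a,b<q^m-1$, so $\kappa(x)\ne0$. Lemma \ref{lem:triangle} and Corollary \ref{cor:cyclic} apply.

In type $D_n$, we may take the split form and $\sigma=(1\,2\cdots n-1)$. The module $R$ is generated by $\eps_1-\eps_n$, so a consistent element exists. Choose $y\in\F_{q^{n-1}}\setminus\F_q$ and put
\[
x=\sum_{i<n}1[in]+\sum_{i<n}\begin{pmatrix}0&1\\y^{q^i}&0\end{pmatrix}[i,\sigma(i)]\in\g.
\]
Two consecutive matrices in the second sum generate $\Mat_2(k)$, so $L(x)=\GG$ by $(\ast)$.
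\end{proof}

For $\slf_n$, the next observation is due to Goldstein and Guralnick \cite{GG07}.

\begin{proposition}\label{prop:no}
In types $A$ and $D$, the algebra $\s$ is not $3/2$-generated.
\end{proposition}
\begin{proof}
Choose $\sigma$ to be a diagram automorphism, and let $x\in\g$ be the root vector of the highest root. Let $y\in\GG$ be arbitrary.

In type $A$, we have $xv=\ell(v)u$ for a vector $u$ and a functional $\ell$. The subspace $k[y]u$ is invariant under $x$ and $y$, so we may assume that it is the whole space. Then $b(g(y)u,h(y)u)=\ell(g(y)h(y)u)$ defines a nonzero symmetric bilinear form, for which $x$ and $y$ are self-adjoint. In characteristic $2$, this says that they annihilate $b$. But $\slf_n$ annihilates no nonzero bilinear form when $n\ge3$.

In type $D$, we have $xv=(v,u)u'+(v,u')u$ for some nonzero vectors $u,u'$. Since $y$ is self-adjoint and $(yv,v)=0$, the subspace $k[y]u$ is totally isotropic. It is therefore a proper nonzero subspace invariant under $x$ and $y$, whereas $\GG$ acts irreducibly.
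\end{proof}

\subsection{Type $E$}

Here $3/2$-generation survives. Let $\theta$ be the highest root. The \emph{level} $\langle\alpha,\theta^\vee\rangle$ of a root $\alpha$ is its coefficient at one particular simple root, and it defines a grading $\GG=\GG_{-2}\oplus\dots\oplus\GG_2$ with $\GG_{\pm2}=ke_{\pm\theta}$. We again write $x^{(j)}$ for graded parts. The roots of level $0$ form a system $\Phi_0$ of type $A_5$, $D_6$ or $E_7$.

\begin{lemma}\label{lem:Esigma}
We can choose $\sigma$ so that $\sigma\theta=\theta$, the module $R$ is cyclic, and the $\sigma$-translates of some triangle in $\Phi_0$ span $\Z\Phi_0$.
\end{lemma}
\begin{proof}
In the split cases, let $\sigma$ be a Coxeter element of $\Phi_0$. For ${}^2E_6$, let $\sigma=-s_\theta w$, where $w$ is a $5$-cycle in $W(A_5)$. If $\Phi_0\ne D_6$, then by the proof of Lemma \ref{lem:cyclic} the system $\Phi_0$ has a cyclic root, and any triangle through it will do. In $D_6$, take $\sigma\colon\eps_1\mapsto\dots\mapsto\eps_5\mapsto-\eps_1$, $\eps_6\mapsto-\eps_6$, and the triangle $\eps_1-\eps_2$, $\eps_2-\eps_6$, $\eps_6-\eps_1$.

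The characteristic polynomial of $\sigma$ on $R$ is as follows.
\[
\begin{array}{c|l}
E_6&(X+1)^2(X^2+X+1)^2\\
{}^2E_6,\ E_7&(X+1)^2(X^4+X^3+X^2+X+1)\\
E_8&(X+1)^2(X^6+X^3+1)
\end{array}
\]
Let $m=3,5,9$ in the three rows, so that all eigenvalues are $m$-th roots of unity. In the last two rows $\sigma^m=-s_\theta$, so $\sigma^m-1$ has rank $1$ on $R$. In the first row $\sigma^m$ is a product of reflections in three orthogonal members of a base, so $\sigma^m-1$ has rank $3$ on $R=P/2P$. In each case the rank equals the number of double eigenvalues. Hence every eigenvalue has a single Jordan block, and $R$ is cyclic.
\end{proof}

\begin{theorem}\label{thm:E}
In type $E$, there is $s\in\g$ such that every noncentral $x\in\g$ has a $G^F$-conjugate that generates $\g$ as a Lie ring together with $s$.
\end{theorem}
\begin{proof}
Take $\sigma$ and the triangle $\alpha,\beta,\gamma$ from Lemma \ref{lem:Esigma}, and let $s$ be consistent. By Lemma \ref{lem:move}, we may assume that $x_{-\theta}\ne0$. We first arrange that
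\begin{equation}\label{eq:goal}
\kappa(x)\ne0,\qquad x^{(-1)}\ne0,\qquad x^{(1)}\ne0.
\end{equation}

Let $U$ be the unipotent group generated by the root subgroups of positive level, and let $U_\theta$ be the one belonging to $\theta$. By Lang's theorem, each $v\in\GG_1^F\cong(U/U_\theta)^F$ lifts to some $u\in U^F$. We have $(ux)^{(-1)}=x^{(-1)}+x_{-\theta}[v,e_{-\theta}]$, which vanishes for at most one $v$. For $\eta\in\Phi_0$, we have
\[
\textstyle (ux)_\eta=x_{-\theta}\,\mu_\eta(v)+(\text{an affine function of }v),\qquad\mu_\eta(v)=\sum v_\delta v_{\delta'},
\]
where the sum is over unordered pairs of roots of level $1$ with $\delta+\delta'=\theta+\eta$. So $\psi(v)=\kappa(ux)$ is a polynomial whose part of highest possible degree $6$ is
\[
x_{-\theta}^3(\mu_\alpha\mu_\beta\mu_\gamma+\mu_{-\alpha}\mu_{-\beta}\mu_{-\gamma}).
\]

We claim that this part contains a squarefree monomial. The claim concerns only the root system. All subsystems $A_2$ of $\Phi_0$ are conjugate under its Weyl group, so we may work inside a subsystem $E_6$ containing $\theta$, with the triangle $\eps_1-\eps_2$, $\eps_2-\eps_3$, $\eps_3-\eps_1$ in $A_5$. Its roots of level $1$ are
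\[
\textstyle\delta_S=\frac12\theta+\sum_{i\in S}\eps_i-\frac12\sum_{i=1}^6\eps_i\qquad(S\subset\{1,\dots,6\},\ |S|=3).
\]
Consider the six sets $134,156$; $125,246$; $236,345$. For the three indicated pairs, $\delta_S+\delta_T-\theta$ equals $\alpha$, $\beta$, $\gamma$ respectively. No other pair gives one of $\pm\alpha,\pm\beta,\pm\gamma$, since such a pair must meet $\{4,5,6\}$ in complementary subsets. The product of the six coordinates $v_{\delta_S}$ thus has coefficient $x_{-\theta}^3$, as claimed.

Since $\deg\psi=6$, the finite difference
\[
\textstyle\sum_{J\subseteq\{1,\dots,6\}}\psi\big(v_0+\sum_{i\in J}v_i\big)
\]
is independent of $v_0$ and multilinear in $v_1,\dots,v_6$. It is nonzero at the six root vectors above, hence also at some $v_1,\dots,v_6\in\GG_1^F$. So $\psi$ has a nonzero value on each coset of their span in $\GG_1^F$. As $\dim\GG_1\ge20$, there are at least two cosets, and we can satisfy the first two conditions in \eqref{eq:goal}. The root element in $U_\theta^F$ with parameter $1$ preserves $\kappa(x)$ and $x^{(-1)}$, and it adds $[e_\theta,x^{(-1)}]\ne0$ to $x^{(1)}$. Applying it if necessary, we obtain \eqref{eq:goal}.

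By Lemmas \ref{lem:triangle} and \ref{lem:sums}, the $F$-stable algebra $L(x)$ contains $e_\eta$ for all $\eta\in\Phi_0$. For a root $\delta$ of level $\pm1$, choose $\eta\in\Phi_0$ such that $\delta+\eta$ is a root. Then $[e_\eta,x_\delta e_\delta+x_{-\delta}e_{-\delta}]=x_\delta e_{\delta+\eta}$. So by \eqref{eq:goal}, $L(x)$ contains root vectors of both levels $1$ and $-1$. Every root is a sum of these two roots, taken with multiplicities, and roots of $\Phi_0$. Hence $L(x)=\GG$.
\end{proof}

This proves Theorem A for all pairs outside \eqref{eq:exc}.

\section{Bounded rank}\label{sec:bounded}

We turn to Theorem B. We will use the following standard remark twice. If some elements generate a Lie algebra of dimension $d$, then $d$ Lie monomials in them, each of degree at most $d$, form a basis. The determinant of these monomials is a nonzero polynomial of degree at most $d^2$ in the coordinates of the elements, and the elements generate wherever it does not vanish. Theorem A and the Schwartz--Zippel lemma now give the following.

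\begin{proposition}\label{prop:bounded}
A uniformly random pair fails to generate $\s$ with probability at most $(\dim\s)^2/q$.
\end{proposition}

This proves Theorem B when $r$ is bounded.

\section{Unbounded rank}\label{sec:unbounded}

Let $H$ be one of $\mathrm{GL}_n$, $\mathrm{SO}_{2n+1}$, $\mathrm{Sp}_{2n}$, $\mathrm{SO}_{2n}$, according to the type of $\Phi$, with the appropriate Frobenius map $F$. Put $\AAA=\Lie(H)$ and $\aaa=\AAA^F$. The algebra $\aaa$ acts on its natural module $V$ over a field $K$, which is $\F_{q^2}$ in the unitary case and $\F_q$ otherwise. Throughout this section $n$ is larger than an absolute constant. The letter $c$ denotes positive absolute constants, and all implied constants are absolute.

\begin{theorem}\label{thm:unbounded}
Let $X,Y\in\aaa$ be independent and uniformly random. With probability at least $1-q^{-cn}$, the subalgebra $L\le\AAA$ that they generate over $k$ contains $[\AAA,\AAA]$.
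\end{theorem}

This implies Theorem B. Indeed, $\s$ is a quotient of $[\aaa,\aaa]$, and conditioning on $X,Y\in[\aaa,\aaa]$ multiplies the probability of failure by at most $q^2$.

\subsection{Eigenvalues of a random element}

From now on, $\ttt=\Hom(\Z^n,k)$ is the Lie algebra of a maximal torus of $H$, and $\Gamma$ is the coset of $W$ that defines $\aaa$. It consists of signed permutations of the $\eps_i$. For $\sigma\in\Gamma$, let
\[
\ttt_\sigma=\{t\in\ttt\mid(\sigma\chi)(t)=\chi(t)^q\text{ for all }\chi\in\Z^n\},
\]
a set of size $q^n$. The semisimple part $X_s$ is tangent to a maximal torus \cite[11.8]{Bor91}, which can be chosen $F$-stable by applying Lang's theorem in the connected centralizer of $X_s$. Such a choice identifies $X_s$ with an element $t\in\ttt_\sigma$ for some $\sigma\in\Gamma$.

\begin{lemma}\label{lem:fibre}
The probability that $X_s$ is conjugate to a given element of $\ttt$ is at most $q^{-n+O(n/\log n)}$.
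\end{lemma}
\begin{proof}
The given element determines the characteristic polynomial of $X$ on $V$. Let $\nu$ be its number of monic divisors over $K$, and put $e=\log n/(4\log q)$. There are at most $2\sqrt n$ irreducible polynomials of degree at most $e$, and at most $(2n+1)/e$ irreducible factors of larger degree, counted with multiplicity. Hence
\[
\nu\le(2n+2)^{2\sqrt n}\,2^{(2n+1)/e}=q^{O(n/\log n)}.
\]

Suppose that $p$ is odd or the type is $A$. The centralizer $H_0$ of $X_s$ is connected, so the rational conjugates of $X_s$ form one $H^F$-orbit. By Springer's theorem \cite{Spr80}, the Lie algebra of a connected reductive $\F_q$-group $H_0$ of rank $n$ in good characteristic has $q^{\dim H_0-n}$ rational nilpotent elements. So the probability is
\[
q^{-n}\cdot\frac{|H^F|}{q^{\dim H}}\cdot\frac{q^{\dim H_0}}{|H_0^F|}.
\]
Here $H_0^F$ is a product of finite classical groups, at most one for each distinct irreducible factor of the characteristic polynomial. Each of these groups, as well as $H^F$, has order between $\frac14q^{\dim}$ and $2q^{\dim}$. The probability is therefore at most $2\nu^2q^{-n}$.

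Suppose that $p=2$ and the type is $D$. Then $X$ corresponds to the uniformly random alternating form $(Xv,w)$. Fix $v\ne0$, and condition on the values of $v,Xv,\dots,X^{m-1}v$, assumed independent. They span a totally isotropic subspace, and $X^mv$ is uniform in its orthogonal complement, which has at least $q^n$ elements. Thus $v$ has any prescribed minimal polynomial with probability at most $q^{-n}$. Summing over divisors gives the bound $\nu q^{-n}$.
\end{proof}

A \emph{relation} for $t$ is an equality $\alpha(t)=\beta(t)$ with $\alpha,\beta\in\Phi\cup\{0\}$. It \emph{involves} the index $i$ if the $i$-th coordinate of $\alpha-\beta$ is nonzero modulo $p$. An index is \emph{clean} if no relation involves it. For $t\in\ttt_\sigma$, the clean indices form a union of cycles of the permutation underlying $\sigma$.

\begin{lemma}\label{lem:clean}
With probability at least $1-q^{-cn}$, the element $X_s$ has at least $n/2$ clean indices.
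\end{lemma}
\begin{proof}
Call $t$ \emph{bad} if it has fewer than $n/2$ clean indices. This is a $W$-invariant property. If a $W$-orbit meets some $\ttt_\sigma$, then it contains $t$ for exactly $|W|$ pairs $(\sigma,t)$ with $\sigma\in\Gamma$ and $t\in\ttt_\sigma$. So the number of bad orbits that can occur is $q^n\rho$, where $\rho$ is the probability that $t$ is bad for uniform $\sigma\in\Gamma$ and uniform $t\in\ttt_\sigma$. By Lemma \ref{lem:fibre}, it suffices to show that $\rho\le q^{-cn}$.

Put $D=1000\log n/\log q$, and call a cycle \emph{long} if its length is at least $D$. If the other cycles cover $n/4$ indices, then the number $\omega$ of cycles is at least $n/(4D)$. The permutation underlying $\sigma$ is uniform in $S_n$, so for $z=\lceil\sqrt n\rceil$ the mean of $z^\omega$ is $\binom{n+z-1}{n}=e^{O(\sqrt n\log n)}$. By Markov's inequality, this event has probability at most $q^{-n/8000}e^{O(\sqrt n\log n)}$.

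Now fix $\sigma$, and consider the event that long cycles which are not clean cover $n/4$ indices. Select a pair $(\alpha,\beta)$ giving a relation that involves each such cycle. There are at most $n/D$ long cycles, so there are at most $n^{5n/D}=q^{n/200}$ ways to specify the cycles and their pairs. Fix one of them.

Each selected relation involves at most three other cycles. Joining a cycle to these gives a graph in which every subgraph has a vertex of degree at most $6$, so the graph is $7$-colourable. Take a colour class that covers at least $n/28$ indices, and condition on the coordinates of $t$ outside it. The relations selected for its cycles are now independent events.

On a cycle of length $d$, the selected relation involves between one and four indices. They lie in an arc whose endpoints are at most $3d/4$ steps apart. Each coordinate along the cycle is, up to sign, the $q$-th power of the previous one. So the relation is a nonconstant polynomial equation of degree at most $q^{3d/4}$ in the first coordinate of the arc. This coordinate is uniform on a set of size $q^d$, so the relation holds with probability at most $q^{-d/4}$. The event under consideration thus has probability at most $q^{n/200-n/112}$.
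\end{proof}

\subsection{A classical subalgebra}

For a set $B$ of indices, let $\Phi_B$ consist of the roots $\pm\eps_i\pm\eps_j\in\Phi$ with distinct $i,j\in B$. Let $\AAA_B$ be the subalgebra generated by their root vectors.

\begin{lemma}\label{lem:block}
Fix $X$ with at least $n/2$ clean indices, together with $\sigma$ and $t$. With probability at least $1-q^{-cn}$ over $Y$, we have $\AAA_B\le L$ for some union of cycles $B$ with $|B|\ge4$.
\end{lemma}
\begin{proof}
Let $B$ consist of clean indices, and let $\alpha\in\Phi_B$. Then $\alpha(t)\ne0$, and $\beta(t)=\alpha(t)$ holds only for roots $\beta\equiv\alpha\pmod p$, all of which lie in $\Phi_B$. Since $\ad X_s$ is a polynomial in $\ad X$, the algebra $L$ contains the corresponding component $\sum_{\beta\equiv\alpha}Y_\beta e_\beta$.

If $B=\{1,\dots,m\}$ with $m\ge4$, then these components generate $\AAA_B$ for some values of the $Y_\beta$ in $k$. For odd $p$, take all $Y_\beta=1$. For $p=2$, take $E_{12}+E_{23}+\dots+E_{m1}$ in type $A$. In type $D$, take $\sum_{i<m}1[im]+E_{12}[12]+E_{21}[13]$ and use $(\ast)$. By the remark in Section \ref{sec:bounded}, the components generate $\AAA_B$ outside the zeros of a nonzero polynomial in $(Y_\beta)_{\beta\in\Phi_B}$ of degree at most $(2m^2+m)^2$.

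Suppose that $B$ is a clean cycle of length $d\ge22$. Identify it with $\Z/d\Z$ and put $I=\{0,1,3,7\}$. The nonzero differences of $I$ are distinct modulo $d$. So the sets $\sigma^j\Phi_I$ with $0\le j<d$ are disjoint, while $\sigma^d\Phi_I=\Phi_I$. It follows that $(Y_\beta)_{\beta\in\Phi_I}$ is uniform in an $\F_{q^d}$-form of $k^{\Phi_I}$. By the Schwartz--Zippel lemma over $\F_{q^d}$, its components fail to generate $\AAA_I$ with probability at most $36^2q^{-d}\le q^{-d/2}$. If they do generate it, then $L$ contains all $F$-translates of $\AAA_I$, and these generate $\AAA_B$.

It remains to use the clean cycles of length less than $22$. The clean coordinates $\eps_i(t)$ are distinct, and on a cycle of length $d$ they satisfy $\lambda^{q^d}=\pm\lambda$. So if $q$ is below an absolute constant $q_0$, these cycles cover $O(1)$ indices, and we discard them. If $q\ge q_0$, group them into sets $B$ with $4\le|B|\le24$, leaving at most three indices. By the Schwartz--Zippel lemma over $\F_q$, such a set fails with probability $O(1/q)$, which is at most $q^{-1/2}$ for suitable $q_0$.

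We now have disjoint sets $B$ that cover $n/2-O(1)$ indices, and each fails with probability at most $q^{-|B|/48}$. The sets $\Phi_B$ are disjoint and $\sigma$-stable, so these failures are independent.
\end{proof}

\subsection{Irreducibility}

Two more lemmas complete the argument.

\begin{lemma}\label{lem:irr}
With probability at least $1-q^{-cn}$, the pair $X,Y$ is irreducible on $V$ over $K$.
\end{lemma}
\begin{proof}
Let $N=\dim V$. There are at most $4|K|^{m(N-m)}$ subspaces of dimension $m$. In split type $A$, each is invariant under $X$ with probability $|K|^{-m(N-m)}$. The same holds for nondegenerate subspaces in the other types. These subspaces contribute $O(q^{-(N-1)})$ to the probability of a common invariant subspace.

In the presence of a form, a minimal invariant subspace is nondegenerate or totally isotropic. A totally isotropic subspace of dimension $m\le N/2$ is invariant under $X$ with probability $q^{-e}$, where $e$ equals
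\[
\textstyle m(2N-3m),\qquad m(N-m)-\binom m2,\qquad m(N-m)-\binom{m+1}2
\]
in the unitary, symplectic and orthogonal cases respectively. The number of such subspaces is $O(q^e)$, except in type $D$ with $p=2$, where the form is alternating and the number is $O(q^{e+m})$. Since $e-m\ge m(N-6)/4$, they contribute $O(q^{-(N-6)/4})$.
\end{proof}

\begin{lemma}\label{lem:absorb}
If $X,Y$ is irreducible on $V$ over $K$, and $\AAA_B\le L$ for a union of cycles $B$ with $|B|\ge4$, then $[\AAA,\AAA]\le L$.
\end{lemma}
\begin{proof}
Write $V\otimes_Kk=U\oplus U'$, where $U$ is the sum of the weight spaces indexed by $B$, and $U'$ is the sum of the others. Both are defined over $K$. Accordingly $\AAA=\AAA(U)\oplus M\oplus\AAA(U')$, where $M$ is the off-diagonal part and $\AAA_B=[\AAA(U),\AAA(U)]$. As an $\AAA_B$-module, $M$ is $\Hom(U,U')\oplus\Hom(U',U)$ in type $A$, and $\Hom(U,U')$ otherwise. The module $U$ is irreducible and nontrivial, and in type $A$ it is not isomorphic to its dual.

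Let $z=z_U+z_M+z_{U'}\in L$. For $a\in\AAA_B$, we have $[a,z_M]=[a,z]-[a,z_U]\in L$. As $M$ is semisimple without trivial summands, this gives $z_M\in L$. Moreover, $L\cap M=\Hom(U,U_1)$ for a subspace $U_1\le U'$, with an analogous second summand in type $A$. Hence $U+LU=U\oplus U_1$.

This subspace is invariant under $L$. Indeed, it suffices to check that $z_{U'}U_1\subseteq U_1$. Write $w\in U_1$ as $yu$ with $y\in L\cap M$ and $u\in U$. Then $[z_U+z_{U'},y]\in L\cap M$, so
\[
z_{U'}w=[z_U+z_{U'},y]u+yz_Uu\in U_1.
\]
Since $U+LU$ is defined over $K$, irreducibility gives $U_1=U'$. In type $A$, the same argument on the dual module treats the second summand. Thus $M\subseteq L$. Every root is a sum of roots occurring in $M$ or $\AAA_B$, so $L$ contains all root vectors by the argument of Lemma \ref{lem:sums}.
\end{proof}

Lemmas \ref{lem:clean}--\ref{lem:absorb} prove Theorem \ref{thm:unbounded}, and with it Theorem B.

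\section{Exceptional cases}\label{sec:exceptions}

It remains to rule out $2$-generation for the pairs in \eqref{eq:exc}. We do this over $k$, which covers all forms at once. In characteristic $3$, any two elements of $\slf_3(k)$ generate a subalgebra of dimension at most $4$ \cite[Theorem 6.1]{CJZ25}. The other three cases have a common cause: the group $R$ has only four elements. For $A_3$, the bound below was obtained by a different method in \cite{CJZ25}.

\begin{theorem}
Let $p=2$ and let $\Phi$ be $A_3$, $D_4$ or $G_2$. Any two elements of $\GG$ generate a subalgebra of dimension at most $r+6$. In particular, $\s$ is not $2$-generated.
\end{theorem}
\begin{proof}
The dimension bound is a closed condition on pairs $(x,y)$. The conjugates of $\ttt$ are dense in $\GG$, because $G\times\ttt\to\GG$ has surjective differential at $(1,t)$ whenever no root vanishes at $t$. So we may assume that $x\in\ttt$.

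Since $|R|=4$ and no root lies in $2P$, we have a grading $\GG=\ttt\oplus M_1\oplus M_2\oplus M_3$ by the Klein four-group $R$. Each element of $\ttt$ acts on each $M_i$ by a scalar. Let $y_i$ be the component of $y$ in $M_i$. By Jacobson's formula,
\[
\textstyle\big(\sum a_\alpha e_\alpha\big)^{[2]}=\sum_{\{\alpha,\beta\}}a_\alpha a_\beta[e_\alpha,e_\beta],
\]
so $y_i^{[2]}\in\ttt$. For distinct $i,j,l$, it follows that
\[
[y_i,[y_i,y_j]]=[y_i^{[2]},y_j]\in ky_j,\qquad[y_i,[y_j,y_l]]\in[M_i,M_i]\subseteq\ttt.
\]
Hence the span of $\ttt$, the three $y_i$ and the three $[y_i,y_j]$ is stable under bracketing with $\ttt$ and with each $y_i$. It therefore contains the subalgebra generated by $x$ and $y$. Its dimension is at most $9$, $10$ and $8$ in the three cases, whereas $\dim\GG$ is $15$, $28$ and $14$.
\end{proof}

\end{document}
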